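\documentclass{svjour3}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Large-mass expansion of non Born-Oppenheimer SCF energies in absolute and relative coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We derive rigorously the large-mass behaviour of the self-consistent field energy of Coulomb atoms and molecules with quantum nuclei. For a molecule of nuclear mass $M$ we obtain the term of order $M^{-1/2}$ and, if the Hartree-Fock minimum is stable, a term of order $M^{-3/4}$ caused by the electron-nucleus cusp. We then examine the conjecture that orbitals in laboratory coordinates, with the kinetic energy of the center of mass subtracted, give a lower energy than orbitals in coordinates relative to one nucleus. For heavy nuclei it holds for molecules of three or more equivalent nuclei, and it fails for every bound diatomic molecule when the origin is placed on the appropriate nucleus.
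\end{abstract}

\section{Introduction}
\label{sec:intro}

The Born-Oppenheimer (BO) approximation owes its accuracy to the large mass $M$ of the nuclei. The low-lying levels of a stable molecule have asymptotic expansions in this parameter, even though the Coulomb forces are singular\cite{H88,KMSW92}. For a diatomic molecule the electronic energy is followed by a vibrational term of order $M^{-1/2}$ and then by a term of order $M^{-1}$.

There are two main ways of avoiding the BO separation. The first uses explicitly correlated functions, in relative coordinates\cite{CBA03} or in absolute ones with a correction for the overall translation\cite{SMR13}. The second assigns orbitals to the nuclei as well as to the electrons and determines them by the self-consistent field (SCF) method. It is known as nuclear orbital plus molecular orbital (NOMO) or nuclear-electronic orbital theory\cite{N07,WIH02}. Its plain form is translation contaminated (TC), and Nakai et al\cite{NHM05} obtained a translation-free (TF) form by subtracting the kinetic energy of the center of mass before the optimization.

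Amore and Fern\'andez\cite{AF11} applied TF-NOMO to three particles joined by springs on a line. It proved very accurate, and clearly better than a product of orbitals in coordinates relative to one of the particles. They traced the gain to a correlation created by the redundant coordinate and conjectured that real molecules benefit from it too. As a test they proposed comparing the two SCF energies.

Related work has shown that the mean-field nuclear potential has the wrong shape\cite{KLG08}. The mass dependence of product wavefunctions has been studied with Gaussian orbitals and simple models\cite{GS16,SR23}, and nucleus-electron correlation has been computed for heavier nuclei\cite{VH26}. We know of no rigorous mass expansion of these SCF energies for a Coulomb molecule, and of no answer to the test just mentioned.

Our aim is to supply both, with no restriction on the shape of the orbitals. The expansion is Eq.~(\ref{eq:main}), and the comparison is given by Eqs.~(\ref{eq:equiv}) and (\ref{eq:diat}). For H$_2$ the leading terms cancel, and a term of order $M^{-3/4}$, which is absent from the BO series, decides against TF-NOMO.

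In Sec.~\ref{sec:ham} we write the SCF problems in a common form. In Secs.~\ref{sec:clamped} and \ref{sec:smeared} we study the electrons in the field of point nuclei and of narrow nuclear distributions. In Sec.~\ref{sec:exp} we prove the expansion, in Sec.~\ref{sec:appl} we compare the methods, and in Sec.~\ref{sec:concl} we discuss the scope of the results.

\section{Molecular Hamiltonian}
\label{sec:ham}

We use atomic units and consider $n$ electrons and $N$ nuclei with charges $Z_A>0$ and masses $M_A=w_AM$. The fractions $w_A>0$ are fixed and add up to one. If $\hat P=\sum_i\hat p_i$ is the momentum of the electrons and $V$ the Coulomb potential, then
\[
\hat H=\sum_i\frac{\hat p_i^2}{2}+\sum_A\frac{\hat p_A^2}{2M_A}+V,
\qquad
\hat T_{CM}=\frac{(\hat P+\sum_A\hat p_A)^2}{2(M+n)} .
\]
In coordinates relative to nucleus $J$ the internal Hamiltonian is
\[
\hat H_J=\sum_i\frac{\hat p_i^2}{2}+\sum_{A\ne J}\frac{\hat p_A^2}{2M_A}
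+\frac{(\hat P+\sum_{A\ne J}\hat p_A)^2}{2M_J}+V .
\]

The trial function is a Slater determinant of orthonormal spin orbitals $\phi=(\phi_1,\dots,\phi_n)$ times one normalized orbital $\chi_A$ for each nuclear coordinate. All orbitals belong to the Sobolev space $H^1$. We may use either general or closed-shell determinants, because every construction below preserves spin pairing. The nuclei are treated as distinguishable\cite{AH10,GS16}; this includes a determinant of two protons with opposite spins. We call $E_{TC}$, $E_{TF}$ and $E^{rel}_J$ the infima of $\langle\hat H\rangle$, $\langle\hat H-\hat T_{CM}\rangle$ and $\langle\hat H_J\rangle$. The test of Ref.~\cite{AF11} asks whether $E_{TF}<E_J^{rel}$.

For nuclear probability distributions $\nu=(\nu_A)$ we define
\begin{align*}
v_\nu&=-\sum_AZ_A\,\nu_A*|x|^{-1},\qquad h_\nu=-\tfrac12\Delta+v_\nu,\\
\E(\phi,\nu)&=\sum_i\langle\phi_i,h_\nu\phi_i\rangle+Q(\phi)
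+\sum_{A<B}Z_AZ_B\iint\frac{d\nu_A(X)\,d\nu_B(Y)}{|X-Y|},
\end{align*}
where $Q\ge0$ is the direct minus the exchange energy. We write $R$ instead of $\nu$ for point nuclei at $R=(R_A)$. We also need
\[
\Pi(\phi)=\tfrac12\big(\langle\hat P^2\rangle-\langle\hat P\rangle^2\big).
\]
It satisfies $0\le\Pi\le n\|\nabla\phi\|_2^2/2$ and is Lipschitz continuous on bounded sets of $H^1$.

The three energies are particular values of
\begin{equation}
E(c,\tau)=\inf W,\qquad
W=\E(\phi,\nu)+\tau\Pi(\phi)+\frac12\sum_Ac_A\|\nabla\chi_A\|_2^2 ,
\label{eq:W}
\end{equation}
where $\nu_A=|\chi_A|^2$ if $c_A>0$, and $\nu_A$ is a point mass with no kinetic term if $c_A=0$. The parameters are
\begin{equation}
\begin{array}{lll}
E_{TC}:\quad & c_A=M_A^{-1}, & \tau=0,\\[2pt]
E_{TF}: & c_A=M_A^{-1}-(M+n)^{-1}, & \tau=-(M+n)^{-1},\\[2pt]
E_J^{rel}: & c_J=0,\quad c_A=M_A^{-1}+M_J^{-1}\ \ (A\ne J),\quad & \tau=M_J^{-1}.
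\end{array}
\label{eq:param}
\end{equation}
Indeed, each expectation value equals $W$ when the determinant and every $\chi_A$ have zero mean momentum. Multiplying the orbitals by plane waves removes the mean momenta. This raises neither $W$ nor the expectation value, since all the kinetic energies are nonnegative quadratic forms.

To treat all cases at once we introduce a small parameter $\epsilon$ and assume that, for some fixed $C_0$,
\begin{equation}
c_A=0\ \text{ or }\ \epsilon^4/C_0\le c_A\le C_0\epsilon^4,\qquad |\tau|\le C_0\epsilon^2 .
\label{eq:regime}
\end{equation}
For molecules $\epsilon=M^{-1/4}$. For $E_{TF}$ and $E_1^{rel}$ of an atom $\epsilon=M^{-1/2}$.

Let $E_{HF}=\inf_{\phi,R}\E(\phi,R)$ be the Hartree-Fock (HF) energy with optimized geometry, and let $\M$ be the set of minimizing pairs. Throughout we assume that the system is bound:
\begin{quote}
(A) Every minimizing sequence for $E_{HF}$ has a subsequence that, after translations, converges in $H^1\times\mathbb{R}^{3N}$.
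\end{quote}
For fixed nuclei and $n<\sum_AZ_A+1$, minimizing sequences of the HF problem are relatively compact in $H^1$\cite{LS77,L87}. The same holds for the restricted Hartree problem that describes closed-shell H$_2$ (Sec.~II.4 of Ref.~\cite{L87}). With general determinants, (A) therefore holds for all neutral atoms and positive atomic ions. It holds for a neutral or positive molecule whenever $E_{HF}$ lies strictly below the lower limit of the HF surface at dissociation.

In particular, (A) holds for H$_2^+$, and for H$_2$ with either kind of determinant. Dropping all repulsions shows that their dissociation limits are at least $-1/2$ and $-1$, while textbook trial functions give less than $-0.56$ and $-1.1$\cite{BJ03,SO96}.

For some statements we add the usual stability condition, namely that the second variation is positive in the directions transverse to $\M$:
\begin{quote}
(B) Near $\M$ we have $\E(\phi,R)-E_{HF}\ge k\,\mathrm{dist}((\phi,R),\M)^2$ for some $k>0$, the distance being that of $H^1\times\mathbb{R}^{3N}$.
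\end{quote}
From now on $C$ and $k$ denote positive constants independent of $\epsilon$.

\section{Clamped nuclei}
\label{sec:clamped}

In this section we study the potential felt by a nucleus when the electrons are frozen. We repeatedly use Hardy's inequality $\||x|^{-1}f\|_2\le2\|\nabla f\|_2$, the embeddings $H^1\subset L^6$, $H^2\subset C^{0,1/2}$ and $W^{2,6}\subset C^{1,1/2}$, and the interior $L^p$ and Schauder estimates for the Poisson equation\cite{GT01}.

Hardy's inequality gives $\|v_\nu f\|_2\le C\|\nabla f\|_2$ uniformly in $\nu$. An upper bound on $W$ therefore bounds $\|\phi\|_{H^1}$ and the nuclear repulsion. Let $\Gamma(\phi)$ be the result of applying the direct minus exchange operator of $\phi$ to its own orbitals, so that $dQ(\phi)\eta=2\re\langle\Gamma(\phi),\eta\rangle$. Since
\[
\|(\bar fg)*|x|^{-1}\|_\infty\le2\|f\|_2\|\nabla g\|_2 ,
\]
on bounded sets of $H^1$ we have
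\begin{equation}
\|\Gamma(\phi)-\Gamma(\psi)\|_2\le C\|\phi-\psi\|_2,\qquad
\|\Gamma(\phi)-\Gamma(\psi)\|_6\le C\|\phi-\psi\|_{H^1}.
\label{eq:Gamma}
\end{equation}

The residual of the HF equations is
\[
r_\nu(\psi)=h_\nu\psi+\Gamma(\psi)-\psi\Lambda,\qquad
\Lambda_{ji}=\langle\psi_j,h_\nu\psi_i+\Gamma(\psi)_i\rangle .
\]
If both $\psi$ and $\psi+\eta$ are orthonormal, then $\langle\psi_i,\eta_j\rangle+\langle\eta_i,\psi_j\rangle=-\langle\eta_i,\eta_j\rangle$. Since $\Lambda$ is Hermitian and bounded, this identity and Eq.~(\ref{eq:Gamma}) give
\begin{equation}
\E(\psi+\eta,\nu)-\E(\psi,\nu)
=2\re\langle r_\nu(\psi),\eta\rangle+\langle\eta,h_\nu\eta\rangle+O(\|\eta\|_2^2).
\label{eq:taylor}
\end{equation}

We call a pair $(\psi,\nu)$ \emph{regular} if $\|\psi\|_{H^1}$, $\|r_\nu(\psi)\|_2$ and $\|r_\nu(\psi)\|_6$ obey fixed bounds. For point nuclei we also require a fixed lower bound on their distances. The constants in the estimates for regular pairs depend only on these bounds. The elements of $\M$ have zero residual and are regular by (A).

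The orbitals of a regular pair are bounded in $H^2$, because $h_\nu\psi$ is bounded in $L^2\cap L^6$. To go further we remove the cusps with an exponential factor, as in Ref.~\cite{HHS01}. On any unit ball take $f=\sum_AZ_A\nu_A*|x|$, minus its value at the center. Then $\nabla f$ is bounded, $\Delta f=-2v_\nu$, and
\[
\Delta(e^f\psi)=e^f\left(-2h_\nu\psi+2\nabla f\cdot\nabla\psi+|\nabla f|^2\psi\right)
\]
is bounded in $L^6$. Hence $e^f\psi$ is bounded in $C^{1,1/2}$ on the ball of half the radius, and
\begin{equation}
\|\psi\|_{H^2}+\|\psi\|_\infty+\|\nabla\psi\|_\infty\le C .
\label{eq:reg}
\end{equation}

Now let $(\psi,R)$ be regular, with electron density $\rho$. Let $U_A(y)$ be the change of $\E(\psi,R)$ when only $R_A$ is displaced, by $y$. For small $y$ we have $\Delta U_A=4\pi Z_A\rho(R_A+y)$, a relation familiar from the theory of force constants\cite{AP70}. We have just shown that $\rho(R_A+y)=e^{-2Z_A|y|}\tilde\rho(y)$ with $\tilde\rho$ bounded in $C^{1,1/2}$. Therefore
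\begin{multline*}
\rho(R_A+y)+2Z_A\rho(R_A)|y|\\
=\left(e^{-2Z_A|y|}+2Z_A|y|\right)\tilde\rho(y)-2Z_A|y|\,[\tilde\rho(y)-\tilde\rho(0)]
\end{multline*}
is also bounded in $C^{1,1/2}$. Put $\beta_A=\pi Z_A^2\rho(R_A)/3$. Since $\Delta|y|^3=12|y|$, the Schauder estimate bounds $U_A+2\beta_A|y|^3$ in $C^{3,1/2}$ near the origin. Thus
\begin{equation}
U_A(y)=y\cdot\nabla U_A(0)+\tfrac12y\cdot K_Ay+p_A(y)-2\beta_A|y|^3+O(|y|^{7/2}),
\label{eq:U}
\end{equation}
where $K_A$ is the Hessian of $U_A$ at the origin and $p_A$ is a homogeneous cubic polynomial. Both have bounded coefficients. Note that $\Tr K_A=4\pi Z_A\rho(R_A)$, so $\beta_A=Z_A\Tr K_A/12$.

The Hessians of two regular pairs satisfy
\begin{equation}
\begin{gathered}
\|K_A-K_A'\|\le CD,\\
D=\|\psi-\psi'\|_{H^1}+|R-R'|+\|r_R(\psi)\|_2+\|r_{R'}(\psi')\|_2 .
\end{gathered}
\label{eq:cont}
\end{equation}
To prove this we may suppose that $D$ is small. We translate the second pair so that $R'_A=R_A$, which by Eq.~(\ref{eq:reg}) multiplies $D$ at most by a constant. Hardy's inequality and
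\[
\left|\frac1{|x-a|}-\frac1{|x-b|}\right|\le\frac{|a-b|}{|x-a||x-b|}
\]
give $\Lambda-\Lambda'=O(D)$. Subtracting the two residuals we find $\Delta(\psi-\psi')=O(D)$ in $L^2$ on a fixed ball about $R_A$. On a smaller ball $\psi-\psi'$ is then $O(D)$ in $H^2$, and $\rho-\rho'$ is $O(D)$ in $C^{0,1/2}$. As $U_A-U'_A=O(D)$ uniformly there, the Schauder estimate yields Eq.~(\ref{eq:cont}).

Finally, we show that $K_A$ is positive definite when $(\psi,R)\in\M$. Fix a unit vector $e$ and a smooth vector field $X$ with compact support away from the nuclei. Let $T_s$ be its flow. The orbitals
\[
\psi^s=|\det DT_{-s}|^{1/2}\,\psi\circ T_{-s}
\]
are orthonormal, and $\|\psi^s-\psi\|_{H^1}=O(s)$ because $\psi\in H^2$. By Eq.~(\ref{eq:taylor}), $\E(\psi^s,R)\le E_{HF}+Cs^2$. The change of $U_A(y)$ under the flow is smooth in $(s,y)$ near the origin and vanishes if $s=0$ or $y=0$. Also $\nabla U_A(0)=0$ by minimality. If $R^t$ is obtained by replacing $R_A$ with $R_A+te$, it follows that
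\begin{equation}
0\le\E(\psi^s,R^t)-E_{HF}\le Cs^2+\theta st+\tfrac12t^2\,e\cdot K_Ae+o(s^2+t^2),
\label{eq:pos}
\end{equation}
where
\[
\theta=-Z_A\int\rho\,X\cdot\nabla\frac{e\cdot(x-R_A)}{|x-R_A|^3}\,dx .
\]
The field of a dipole vanishes nowhere, so we can choose $X$ with $\theta\ne0$. Taking $s=-\theta t/(2C)$ gives $e\cdot K_Ae\ge\theta^2/(2C)>0$. By (A) and Eq.~(\ref{eq:cont}), the matrices $K_A$ are uniformly positive on $\M$.

\section{Smeared nuclei}
\label{sec:smeared}

Let $(\psi,R)$ be regular. We replace each point nucleus with a distribution $\nu_A$ that has mean $R_A$ and is supported within a small distance $\ell$ of it. We write $\langle\cdot\rangle_A$ for the average over the displacement $y$ from $R_A$, denote an independent displacement by $y'$, and define a width $\sigma\le C\ell$ by
\[
\sigma^{7/2}=\sum_A\langle|y|^{7/2}\rangle_A .
\]

The electrons respond by rounding their cusps. We describe this by
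\[
u=\sum_Au_A,\qquad u_A=Z_A\left(|x-R_A|-\nu_A*|x|\right),\qquad
\tfrac12\Delta u=v_\nu-v_R .
\]
The function $|x-y|-|x|+x\cdot y/|x|$ is bounded by $C|y|^2/|x|$, and its gradient in $x$ by $C|y|^2/|x|^2$. This follows from Taylor's formula if $|y|<|x|/2$ and from the triangle inequality otherwise. We also have $\langle y\rangle_A=0$, $|u_A|\le C\sigma$ and $|\nabla u_A|\le C$. Hence
\begin{equation}
|u_A|\le\frac{C\sigma^2}{\sigma+|x-R_A|},\qquad
|\nabla u_A|\le\frac{C\sigma^2}{(\sigma+|x-R_A|)^2},
\label{eq:upoint}
\end{equation}
and consequently
\begin{equation}
\|u\|_4\le C\sigma^{7/4},\qquad\|\nabla u\|_2\le C\sigma^{3/2},\qquad
\|uf\|_2\le C\sigma^2\|\nabla f\|_2 .
\label{eq:unorm}
\end{equation}

We shall compute the energy of any orthonormal set $\phi=\psi+\eta$ such that
\begin{equation}
\|\eta\|_2+\|\nabla\eta-\psi\nabla u\|_2\le C\sigma^2 .
\label{eq:eta}
\end{equation}
One such set is the symmetric orthonormalization of $e^u\psi$. Indeed, by Eqs.~(\ref{eq:reg}) and (\ref{eq:unorm}) the overlap matrix is $I+O(\sigma^2)$, and $(e^u-1)\psi$, $(e^u-1)\nabla\psi$ and $(e^u-1)\psi\nabla u$ are $O(\sigma^2)$ in $L^2$. The same argument gives Eq.~(\ref{eq:eta}) when $(\phi,\nu)$ is regular and $\psi$ is the orthonormalization of $e^{-u}\phi$, because $\|\eta\nabla u\|_2\le C\|\eta\|_2$.

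Equation (\ref{eq:eta}) implies $\|\eta\|_{H^1}=O(\sigma^{3/2})$. Applying Eq.~(\ref{eq:taylor}) to the point nuclei and adding the change of potential, we obtain
\begin{align*}
\E(\phi,\nu)-\E(\psi,\nu)={}&2\re\langle r_R(\psi),\eta\rangle+\tfrac12\|\nabla\eta\|_2^2\\
&+\re\langle\psi\Delta u,\eta\rangle+\langle\eta,v_\nu\eta\rangle+O(\sigma^4).
\end{align*}
The first term is $O(\sigma^2\|r_R(\psi)\|_2)$, and the fourth is $O(\sigma^{7/2})$ by Hardy's inequality. The second is $\frac12\int\rho|\nabla u|^2+O(\sigma^{7/2})$. Since $\nabla\psi$ is bounded, the third is
\[
-\re\langle\psi\nabla u,\nabla\eta\rangle-\re\langle\nabla u\cdot\nabla\psi,\eta\rangle
=-\int\rho|\nabla u|^2+O(\sigma^{7/2}).
\]
The rounding therefore lowers the energy by $\frac12\int\rho|\nabla u|^2$, up to these errors.

Equation (\ref{eq:reg}) gives $|\rho(x)-\rho(R_A)|\le C|x-R_A|^{1/2}$ everywhere. Equation (\ref{eq:upoint}) gives $\int|\nabla u_A||\nabla u_B|=O(\sigma^4)$ for $A\ne B$, and then
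\[
\int\rho|\nabla u|^2=\sum_A\rho(R_A)\int|\nabla u_A|^2+O(\sigma^{7/2}).
\]
To evaluate the last integral put $\lambda_A=\delta_{R_A}-\nu_A$ and $z=Z_A\lambda_A*|x|^3/12$. Then $\Delta z=u_A$ and $\Delta^2u_A=-8\pi Z_A\lambda_A$. Since $\lambda_A$ has neither charge nor dipole moment, $z=O(|x|)$ and $\Delta u_A=O(|x|^{-3})$ at infinity, with the corresponding bounds on their gradients. Integration by parts leaves no surface terms, and
\[
\int|\nabla u_A|^2=8\pi Z_A\int z\,d\lambda_A
=\frac{2\pi}3Z_A^2\left(\langle|y-y'|^3\rangle_A-2\langle|y|^3\rangle_A\right).
\]

On the other hand,
\[
\E(\psi,\nu)-\E(\psi,R)=\sum_A\langle U_A\rangle_A+O(\sigma^4).
\]
The remainder comes from displacing two nuclei at once, and it is of second order in each displacement because the means vanish. When we insert Eq.~(\ref{eq:U}) the terms in $\langle|y|^3\rangle_A$ cancel, and we arrive at
\begin{align}
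\E(\phi,\nu)={}&\E(\psi,R)+\sum_A\left\langle\tfrac12y\cdot K_Ay+p_A(y)-\beta_A|y-y'|^3\right\rangle_A\nonumber\\
&+O\!\left(\sigma^{7/2}+\sigma^2\|r_R(\psi)\|_2\right).
\label{eq:smear}
\end{align}
Moreover, $\tau\Pi(\phi)=\tau\Pi(\psi)+O(\epsilon^2\sigma^{3/2})$. None of the constants depends on $\ell$. The average $\langle|y-y'|^3\rangle_A$ is the third Zemach moment, which Friar\cite{F79} found with the same coefficient in the perturbation theory of a hydrogen-like atom with an extended nucleus.

\section{Large-mass expansion}
\label{sec:exp}

According to Eq.~(\ref{eq:smear}), each nucleus with $c_A>0$ is governed by the functional
\[
I_A(\chi)=\frac{c_A}2\|\nabla\chi\|_2^2
+\left\langle\tfrac12y\cdot K_Ay+p_A(y)-\beta_A|y-y'|^3\right\rangle_A .
\]
Suppose that $K_A\ge k$, and let $g$ be the ground state of the harmonic part. The Gaussian $g^2$ has covariance $\frac12c_A^{1/2}K_A^{-1/2}$, and $y-y'$ has twice that covariance. Since $p_A$ is odd,
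\[
I_A(g)=\tfrac12t_Ac_A^{1/2}-b_Ac_A^{3/4},
\]
where
\begin{equation}
t_A=\Tr K_A^{1/2},\qquad
b_A=\frac{Z_A\Tr K_A}{12}\int|K_A^{-1/4}\xi|^3\,\frac{e^{-\xi^2/2}}{(2\pi)^{3/2}}\,d^3\xi .
\label{eq:tb}
\end{equation}
Both coefficients are positive and smooth functions of $K_A$. We define
\begin{equation}
S(\psi,R)=\sum_A\left(\tfrac12t_Ac_A^{1/2}-b_Ac_A^{3/4}\right)+\tau\Pi(\psi).
\label{eq:S}
\end{equation}

For an upper bound we take as $\chi_A$ the Gaussian times an even smooth cutoff of fixed small radius, normalized. The cutoff causes exponentially small errors, and $\sigma=O(\epsilon)$. For the electrons we orthonormalize $e^u\psi$. Equation (\ref{eq:smear}) shows that every regular pair with all $K_A\ge k$ satisfies
\begin{equation}
E(c,\tau)\le\E(\psi,R)+S(\psi,R)+C\left(\epsilon^{7/2}+\epsilon^2\|r_R(\psi)\|_2\right).
\label{eq:upper}
\end{equation}
In particular, $E(c,\tau)\le E_{HF}+C\epsilon^2$.

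For the lower bound we need to know that the Gaussian is nearly optimal. We claim that, given $L>0$, there is $\ell_0>0$ such that
\begin{equation}
I_A(\chi)\ge I_A(g)+L\langle|y|^{7/2}\rangle_A-C\epsilon^{7/2}
\label{eq:osc}
\end{equation}
whenever $\epsilon\le\ell\le\ell_0$ and $\chi$ is normalized and supported in $|y|\le\ell$.

Write $\chi=\alpha g+\zeta$ with $\zeta\perp g$, and put $q=\|(\epsilon+|y|)\zeta\|_2$. On the complement of $g$ the oscillator minus its lowest eigenvalue is bounded below both by $k\epsilon^2$ and by $k|y|^2-C\epsilon^2$. The harmonic part of $I_A(\chi)-I_A(g)$ is therefore at least $kq^2$, with a smaller $k$. Outside the ball $|\zeta|\le g$, so that everywhere
\[
\big||\chi|^2-g^2\big|\le\|\zeta\|_2^2\,g^2+3g|\zeta|+1_{|y|\le\ell}\,|\zeta|^2 .
\]
Using $\|\zeta\|_2^2\le\|\zeta\|_2\le q/\epsilon$ and the Schwarz inequality we obtain, for $s=3$ and $s=7/2$,
\[
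D_s:=\int(\epsilon+|y|)^s\,\big||\chi|^2-g^2\big|\,dy
\le C\left(\epsilon^{s-1}q+\ell^{s-2}q^2\right).
\]
On replacing $g$ by $\chi$, the averages of $p_A$ and $|y|^{7/2}$ change by at most $CD_3$ and $D_{7/2}$. The average of $|y-y'|^3$ changes by
\[
\iint|y-y'|^3\,(|\chi|^2-g^2)(y)\,(|\chi|^2+g^2)(y')\,dy\,dy' .
\]
This is also $O(D_3)$, because $|y-y'|^3\le4|y|^3+4|y'|^3$, $\int\big||\chi|^2-g^2\big|\le\min(2,D_3/\epsilon^3)$ and $\int|y|^3|\chi|^2\le C\epsilon^3+D_3$. Altogether,
\[
I_A(\chi)-I_A(g)-L\langle|y|^{7/2}\rangle_A\ge kq^2-C(\epsilon^2q+\ell q^2)-C\epsilon^{7/2}.
\]
For small $\ell$ the terms containing $q$ add up to at least $-C\epsilon^4$, which proves Eq.~(\ref{eq:osc}).

We now take any trial function with $W\le E(c,\tau)+\epsilon^4$ and bring it into the form of Sec.~\ref{sec:smeared} in three steps. The radius $\ell\ge\epsilon$ will be fixed afterwards.

First we localize the nuclei. Let $\omega$ be real, smooth and normalized, with support in $|y|\le\ell/2$ and $\|\nabla\omega\|_2\le C/\ell$. The functions $\chi^a=\omega(\cdot-a)\chi_A$ satisfy
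\[
\int|\chi^a|^2\,da=|\chi_A|^2,\qquad
\int\|\nabla\chi^a\|_2^2\,da=\|\nabla\chi_A\|_2^2+\|\nabla\omega\|_2^2 .
\]
Since $\E$ is affine in $\nu_A$, for some $a$ the normalized $\chi^a$ raises $W$ by at most $C\epsilon^4/\ell^2$. We do this for each nucleus with $c_A>0$ in turn. Every $\nu_A$ is then supported within $\ell$ of its mean $R_A$. For small $\ell$, the bound on the nuclear repulsion keeps the points $R_A$ a fixed distance apart.

Second we make the electronic orbitals regular, keeping $\nu$ fixed. We apply Ekeland's principle\cite{E74} on the complete metric space of orthonormal sets in $H^1$. It provides a set $\phi'$, with no larger value of $W$, that minimizes $W+\epsilon^2\|\cdot-\phi'\|_{H^1}$. Variations orthogonal to the occupied orbitals, together with $|\tau|\le C_0\epsilon^2$, give $\|r_\nu(\phi')\|_{H^{-1}}\le C\epsilon^2$. Choose a constant $\kappa$ such that $h_\nu+\kappa\ge(1-\Delta)/4$ for all $\nu$, and put
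\[
\phi''=\phi'-(h_\nu+\kappa)^{-1}r_\nu(\phi') .
\]
Then $\|\phi''-\phi'\|_{H^1}=O(\epsilon^2)$ and
\[
h_\nu\phi''=\kappa(\phi'-\phi'')-\Gamma(\phi')+\phi'\Lambda' .
\]
The overlap matrix of $\phi''$ is $I+O(\epsilon^2)$. By the last equation and Eq.~(\ref{eq:Gamma}), its symmetric orthonormalization $\phi$ has $r_\nu(\phi)=O(\epsilon^2)$ in $L^2\cap L^6$. Thus $(\phi,\nu)$ is regular. By Eq.~(\ref{eq:taylor}), the passage from $\phi'$ to $\phi$ changes $W$ by $O(\epsilon^4)$.

Third we restore the cusps. Let $\psi$ be the orthonormalization of $e^{-u}\phi$. The identity
\[
h_R(e^{-u}\phi)=e^{-u}\left(h_\nu\phi+\nabla u\cdot\nabla\phi-\tfrac12|\nabla u|^2\phi\right)
\]
shows that $h_R\psi$ is bounded in $L^2\cap L^6$. With Eqs.~(\ref{eq:reg}) and (\ref{eq:unorm}), and the bound on $h_\nu\phi$ in $L^4$, it also gives $\|h_R\psi-h_\nu\phi\|_2\le C\sigma^{3/2}$. Hence $(\psi,R)$ is regular, Eq.~(\ref{eq:eta}) holds, and
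\begin{equation}
\|r_R(\psi)\|_2\le C(\epsilon^2+\sigma^{3/2}).
\label{eq:res}
\end{equation}

No constant so far depends on $\ell$. Equation (\ref{eq:smear}) gives $\E(\psi,R)\le E_{HF}+C\ell^2$. By (A), the pair $(\psi,R)$ is as close to $\M$ as we wish if $\ell$ is small, and Eqs.~(\ref{eq:cont}) and (\ref{eq:res}) then give $K_A\ge k$. By Young's inequality, the errors in Eq.~(\ref{eq:smear}) and in $\tau\Pi$ are together at most $C_1(\sigma^{7/2}+\epsilon^{7/2})$. We fix $\ell$ so small that Eq.~(\ref{eq:osc}) holds with $L=C_1+1$, and find
\[
E(c,\tau)\ge\E(\psi,R)+S(\psi,R)+\sigma^{7/2}-C\epsilon^{7/2}.
\]
Comparison with Eq.~(\ref{eq:upper}) for the same pair yields $\sigma^{7/2}\le C(\epsilon^{7/2}+\epsilon^2\sigma^{3/2})$, whence $\sigma\le C\epsilon$. We have thus constructed a regular pair with $K_A\ge k$ such that
\begin{equation}
E(c,\tau)\ge\E(\psi,R)+S(\psi,R)-C\epsilon^{7/2},\qquad
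\|r_R(\psi)\|_2\le C\epsilon^{3/2}.
\label{eq:lower}
\end{equation}

This pair has $\E(\psi,R)\le E_{HF}+C\epsilon^2$, so its distance $\delta$ from $\M$ tends to zero with $\epsilon$. Equation (\ref{eq:cont}) gives
\[
S(\psi,R)\ge\min_\M S-C\epsilon^2(\delta+\epsilon^{3/2}).
\]
The loss $C\epsilon^2\delta$ is $o(\epsilon^2)$. If (B) holds it is offset by the electronic energy, since $k\delta^2-C\epsilon^2\delta\ge-C\epsilon^4$. Together with Eq.~(\ref{eq:upper}) on $\M$, this proves our main result.

\emph{Under (A), and for parameters satisfying Eq.~(\ref{eq:regime}),}
\begin{equation}
E(c,\tau)=E_{HF}+\min_\M\left\{\sum_A\left(\tfrac12t_Ac_A^{1/2}-b_Ac_A^{3/4}\right)+\tau\Pi\right\}+\mathcal R,
\label{eq:main}
\end{equation}
\emph{where $t_A$ and $b_A$ are given by Eq.~(\ref{eq:tb}) and $\mathcal R=o(\epsilon^2)$. If (B) also holds, then $\mathcal R=O(\epsilon^{7/2})$.}

For a molecule the terms in $t_A$ and $b_A$ are of orders $M^{-1/2}$ and $M^{-3/4}$, and the sharper remainder is $O(M^{-7/8})$. The HF minimizer need not be unique.

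\section{Absolute and relative coordinates}
\label{sec:appl}

For $N\ge2$, Eqs.~(\ref{eq:param}) and (\ref{eq:main}) show that each of the three energies has the form $E_{HF}+aM^{-1/2}+o(M^{-1/2})$, with
\begin{equation}
\begin{gathered}
a_{TC}=\min_\M\sum_A\frac{t_A}{2\sqrt{w_A}},\qquad
a_{TF}=\min_\M\sum_A\frac{t_A\sqrt{1-w_A}}{2\sqrt{w_A}},\\
a_J^{rel}=\min_\M\sum_{A\ne J}\frac{t_A}2\sqrt{\frac1{w_A}+\frac1{w_J}} .
\end{gathered}
\label{eq:a}
\end{equation}
This decides the test for large $M$ whenever $a_{TF}\ne a_J^{rel}$.

Consider first $N$ identical nuclei of mass $m$ that are equivalent, in the sense that $t_1=\dots=t_N$ at every minimizer. If $t>0$ is the least such value on $\M$, then
\begin{equation}
E_J^{rel}-E_{TF}=\frac t{2\sqrt m}\left[\sqrt2\,(N-1)-\sqrt{N(N-1)}\right]+o(m^{-1/2}).
\label{eq:equiv}
\end{equation}
The bracket is positive for $N\ge3$, so \emph{TF-NOMO gives the lower energy for three or more equivalent heavy nuclei}. For $N=2$ the bracket vanishes.

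The model of Ref.~\cite{AF11} follows the same rule. Its frozen force constants are $2$, $1+\lambda$ and $1+\lambda$, where $\lambda$ is the ratio of the spring constants. With $c_A=2/3$ and with $c=(0,2,2)$, the sum $\frac12\sum_A\sqrt{c_AK_A}$ equals $[\sqrt3+\sqrt{6(1+\lambda)}]/3$ and $\sqrt{2(1+\lambda)}$. These are the two energies compared there.

Consider now any diatomic molecule that satisfies (A), and let $\mu=w_1w_2M$ be its reduced mass. The TF parameters are $c_1=w_2^2/\mu$ and $c_2=w_1^2/\mu$, up to $O(M^{-2})$. In relative coordinates the moving nucleus has $c_A=1/\mu$. Take the pair $(\psi,R)$ that satisfies Eq.~(\ref{eq:lower}) for the TF problem. At this pair the three versions of $S$ are, up to $O(M^{-1})$,
\begin{gather*}
S_{TF}=\frac{w_2t_1+w_1t_2}{2\mu^{1/2}}-\frac{w_2^{3/2}b_1+w_1^{3/2}b_2}{\mu^{3/4}},\\
S_1^{rel}=\frac{t_2}{2\mu^{1/2}}-\frac{b_2}{\mu^{3/4}},\qquad
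S_2^{rel}=\frac{t_1}{2\mu^{1/2}}-\frac{b_1}{\mu^{3/4}} .
\end{gather*}
We use the same pair in the upper bound (\ref{eq:upper}) for both origins. In the mass-weighted difference, $\E(\psi,R)$ and the terms in $t_A$ cancel:
\begin{multline*}
E_{TF}-w_1E_1^{rel}-w_2E_2^{rel}\\
\ge\frac{w_1(1-\sqrt{w_1})\,b_2+w_2(1-\sqrt{w_2})\,b_1}{\mu^{3/4}}-CM^{-7/8}.
\end{multline*}
The $b_A$ are bounded away from zero because $k\le K_A\le C$. Therefore, \emph{for every diatomic molecule satisfying (A) there is $k>0$ such that, for all sufficiently large $M$,}
\begin{equation}
E_{TF}\ge w_1E_1^{rel}+w_2E_2^{rel}+kM^{-3/4}>\min\left(E_1^{rel},E_2^{rel}\right).
\label{eq:diat}
\end{equation}

Condition (B) was not used, so Eq.~(\ref{eq:diat}) holds for heavy H$_2^+$ and H$_2$ with no unverified hypothesis. For a homonuclear molecule the two origins give the same energy, and both are better than TF-NOMO. If in addition (B) holds, and both nuclei have the same $t$ and $b$ at all minimizers, Eq.~(\ref{eq:main}) gives the size of the difference:
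\[
E_{TF}-E_J^{rel}=\left(2^{3/4}-2^{1/4}\right)b\,m^{-3/4}+O(m^{-7/8}).
\]
The reason for the sign is simple. TF-NOMO divides the variance of the internuclear vector between two nuclei, while relative coordinates assign it all to one. The gain from rounding the cusp grows as the $3/2$ power of the variance, so it favours the second arrangement.

We can also assess the absolute accuracy of TF-NOMO for $N\ge2$. Suppose that the HF surface is twice differentiable, with Hessian $F$, at a minimizer that attains $a_{TF}$. Equation (\ref{eq:pos}) shows that the diagonal blocks of $F$ satisfy $F_{AA}<K_A$. Product Gaussians, used as trial functions for the harmonic nuclear Hamiltonian without its center-of-mass energy, bound the harmonic zero-point energy by
\[
\frac12\sum_A\left(\frac1{M_A}-\frac1M\right)^{1/2}\Tr F_{AA}^{1/2}<a_{TF}M^{-1/2}.
\]
Thus TF-NOMO always overestimates the leading mass correction of such a molecule.

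Amore and Fern\'andez also considered subtracting $\langle\hat T_{CM}\rangle$ after the TC optimization (CTC), and found it almost as good as TF. Suppose that the $t_A$ are the same at all minimizers, up to permutations of identical nuclei. Take any trial function with $\langle\hat H\rangle=E_{TC}+o(M^{-1/2})$, and let $T_A$ be its nuclear kinetic energies. Its mean momenta carry an energy $o(M^{-1/2})$, so $\langle\hat T_{CM}\rangle=\sum_Aw_AT_A+o(M^{-1/2})$. Using the same function for $c_A=(1-sw_A)/M_A$, with $|s|<1$, we get from Eq.~(\ref{eq:main})
\[
s\sum_Aw_AT_A\le\sum_A\frac{t_A}{2\sqrt{M_A}}\left(1-\sqrt{1-sw_A}\right)+o(M^{-1/2}).
\]
We multiply by $M^{1/2}/|s|$, let $M\to\infty$, and then let $s\to0$ from both sides. This determines $\sum_Aw_AT_A$ and yields
\[
E_{CTC}=E_{HF}+\sum_A\frac{t_A}{2\sqrt{M_A}}\left(1-\frac{w_A}2\right)+o(M^{-1/2}).
\]
CTC therefore replaces the TF factor $\sqrt{1-w_A}$ by $1-w_A/2$. The two are close for three equal masses. For an atom, however, CTC removes only half of the spurious term of order $M^{-1/2}$.

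For an atom TF removes that term completely. Here $c_1=n/[M(M+n)]$, and Eq.~(\ref{eq:main}) gives
\begin{align*}
E_{TF}&=E_{HF}+M^{-1}\min_\M\left(\tfrac12\sqrt n\,t_1-\Pi\right)+o(M^{-1}),\\
E_1^{rel}&=E_{HF}+M^{-1}\min_\M\Pi+o(M^{-1}).
\end{align*}
For a one-electron ion (B) follows from the spectral gap. We have $K_1=\frac43Z^4I$, $t_1=2\sqrt3Z^2$, $\Pi=Z^2/2$ and $b_1=\gamma Z^2$ with $\gamma=4/(3^{1/4}\sqrt\pi)$. Hence
\begin{align*}
E_{TC}/Z^2&=-\tfrac12+\sqrt3\,M^{-1/2}-\gamma M^{-3/4}+O(M^{-7/8}),\\
E_{TF}/Z^2&=-\tfrac12+\left(\sqrt3-\tfrac12\right)M^{-1}-\gamma M^{-3/2}+O(M^{-7/4}).
\end{align*}
Relative coordinates give the exact energy $-Z^2M/[2(M+1)]$. TF-NOMO thus overestimates the leading isotope shift by the factor $2\sqrt3-1$.

\section{Conclusions}
\label{sec:concl}

We have carried the comparison of nonadiabatic SCF methods from a harmonic model to Coulomb systems with any number of particles. All the coefficients in Eq.~(\ref{eq:main}) follow from a clamped-nuclei HF solution. The leading term is the zero-point energy of the nuclei in a frozen electron cloud, and the next one comes from the rounding of the electron-nucleus cusps.

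The energy gain observed by Amore and Fern\'andez survives for three or more equivalent nuclei, but it is not a general property of absolute coordinates. For every bound diatomic molecule with heavy nuclei, including the H$_2$ case that they left open, an uncorrelated function of suitable relative coordinates has a strictly lower energy. The near exactness of TF-NOMO in the model does not carry over either, since the method misses the coefficient of the leading mass correction.

Our statements are asymptotic. We have not estimated the mass beyond which Eq.~(\ref{eq:diat}) applies, so we do not claim its sign at the physical proton mass. We have also left out nuclear exchange, the subtraction of the rotational energy, and internal coordinates other than those centered on a nucleus.

\end{document}
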